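\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HH}{HH}
\def\ZZ{{\mathbb Z}}
\def\calC{{\mathcal C}}

\begin{document}

\title[Wild components of perfect complexes]{A Splitting Theorem for Wild Auslander-Reiten Components of Perfect Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

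\subjclass[2020]{Primary 16G70; Secondary 18G80, 16E45}
\keywords{Auslander-Reiten triangle, perfect complex, tree class, tensor algebra}

\begin{abstract}
We study the Auslander-Reiten components of perfect complexes, over a finite dimensional Gorenstein algebra, whose tree class is wild. We prove that an irreducible morphism $X\to Y$ in such a component either lies on an unbranched infinite ray of the tree, or else admits no non-zero morphism from $Y$ back to $X$ in any degree. In the second case the whole category of perfect complexes is obtained from another one by freely adjoining this morphism. Thus every wild component splits the category, in a way analogous to Stallings' theorem on ends of groups. The exception for rays is necessary: every wild tree made of a finite tree and finitely many rays occurs, both for perfect complexes and in stable categories of symmetric algebras.
\end{abstract}

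\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$, and let $\per\Lambda$ be its homotopy category of perfect complexes. We assume that $\Lambda$ is Gorenstein, which is the condition for $\per\Lambda$ to have Auslander-Reiten triangles \cite{Hap2}. When $\Lambda$ is self-injective with no semisimple summand, Wheeler \cite{Whe} proved that each quiver component is $\ZZ A_\infty$, and Webb \cite{Web2} used this to read off properties of a complex from its position in the quiver. For other algebras the components may branch. Our purpose is to find out what the branching says about the complexes, and about the category.

The known restrictions on components mostly concern Dynkin and Euclidean trees, and the infinite Dynkin trees $A_\infty$, $A_\infty^\infty$, $D_\infty$. These are the only stable tree classes for group algebras \cite{Web1}, and for modules of finite complexity over self-injective algebras \cite{KZ}. Scherotzke \cite{Sch} showed that a derived category with a stable component of Dynkin tree class is that of a hereditary algebra. Diveris, Purin and Webb \cite{DPW} studied Dynkin and Euclidean tree classes in triangulated categories. We consider all the remaining trees, finite or infinite, and call them \textit{wild}. The obvious source of wild components is the path algebra of a wild quiver, where the arrows give irreducible morphisms that satisfy no relations. We show that every wild component contains free generators of this kind, whatever the algebra.

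There are two steps. In a wild component, an irreducible morphism $X\to Y$ satisfies $\Hom(Y,X[j])=0$ for all $j$, unless its edge in the tree lies on an unbranched infinite ray (Theorem~\ref{one-way}). It follows that complexes away from the rays are exceptional (Corollary~\ref{exceptional}). Next, any irreducible morphism $h$ with this vanishing property is a free generator: there is an equivalence $\per\Lambda\simeq\per\Gamma\langle t\rangle$ sending $h$ to $t$, where $\Gamma$ is a differential graded algebra with finite dimensional homology and $t$ is a freely adjoined morphism (Theorem~\ref{free}). Together these give our main result, Theorem~\ref{main}. As in Stallings' theorem \cite{Sta}, branching in a graph forces a free decomposition, and there is an alternative resembling that between amalgams and HNN extensions (Corollary~\ref{alternative}).

The rays cannot be left out of these statements. Crawley-Boevey and Ringel \cite{CR} constructed regular components of module categories whose shape is a finite graph with rays attached. In the last section we realize all wild trees of this form by perfect complexes, and by stable components of symmetric algebras (Theorem~\ref{realization}).

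\section{Preliminaries}

Modules are right modules and $D$ is duality over $k$. We refer to \cite{Hap1} for Auslander-Reiten triangles. The translate on $\per\Lambda$ is $\tau=\nu[-1]$, where $\nu$ is the Nakayama functor. We put
$$\Hom^*(X,Y)=\bigoplus_{j\in\ZZ}\Hom(X,Y[j]).$$
This space is finite dimensional, and Serre duality gives a natural isomorphism $D\Hom^*(X,Y)\cong\Hom^*(Y,\tau X)$. These facts and the Krull-Schmidt property are all that we use about $\per\Lambda$ until Section~\ref{splitting-section}.

We write $X\sim Y$ if $X$ is isomorphic to a shift of $Y$. When $X$ is indecomposable, $\End^*(X)$ is a local algebra. For an Auslander-Reiten triangle $\tau Z\to E\to Z\to\nu Z$ and an indecomposable $U$, the sequence
\begin{equation}\label{mesh}
\Hom^*(U,\tau Z)\to\Hom^*(U,E)\to\Hom^*(U,Z)
\end{equation}
is exact in the middle. Its kernel on the left and its cokernel on the right have dimension 1 if $U\sim Z$, and are zero otherwise. The dual statement holds for $\Hom^*(-,U)$, with the condition $U\sim\tau Z$.

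We put coordinates on a component $\calC$ in the manner of Riedtmann \cite{Rie}. Form the bipartite graph with vertices $(X,0)$ and $(X,1)$ for $X$ in $\calC$, and with $\dim\Irr(X,Y)$ edges joining $(X,0)$ to $(Y,1)$. The \textit{tree} $T$ of $\calC$ is the universal cover of a connected component of this graph. Note that multiple arrows are counted separately. If $v\in T$ lies over $(X,i)$ we put $X(v,i+2m)=\tau^{-m}X$. The pairs $(v,n)$ so obtained are the vertices of a quiver $\ZZ T$, with an arrow $(v,n)\to(w,n+1)$ whenever $v$ and $w$ are adjacent. We call $n$ the \textit{level}.

We may assign irreducible morphisms to the arrows of $\ZZ T$ so that every
$$X(v,n)\to\bigoplus_{w\text{ adjacent to }v}X(w,n+1)\to X(v,n+2)$$
is part of an Auslander-Reiten triangle. To do this, label the edges of the bipartite graph by bases of the spaces $\Irr(X,Y)$. Completing the resulting source maps to triangles gives bases for the next level. Continue in this way, and similarly backwards. Every object and every arrow of $\calC$ is represented in $\ZZ T$.

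\begin{definition}
A tree is \textit{wild} if it has a finite subtree that is neither Dynkin nor Euclidean, and $\calC$ is wild if $T$ is. An edge of $T$ \textit{lies on a ray} if, on one of its two sides, every vertex has degree 2 in $T$. That side is then an infinite path.
\end{definition}

Let $\Sigma$ be a finite wild subtree of $T$. The vertices over $\Sigma$ at levels $n$ and $n+1$ span a quiver $\Sigma_n$ with underlying graph $\Sigma$. Reflection at all sinks is a functor $\sigma^+$ from representations of $\Sigma_{n+1}$ to representations of $\Sigma_n$, and reflection at all sources is a functor $\sigma^-$ in the other direction. We use the standard theory of preprojective, regular and preinjective representations \cite{ASS}. In particular, the preinjective representations form a torsion class, and so do those without preprojective summands.

\begin{lemma}\label{growth}
If $Z$ is a non-zero representation of $\Sigma_n$ without preprojective summands, then $\dim(\sigma^+)^iZ\to\infty$ as $i\to\infty$. The convergence is uniform for $Z$ of bounded dimension.
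\end{lemma}

\begin{proof}
The dimension vectors are non-zero, and are obtained from that of $Z$ by applying two invertible linear maps alternately. If they did not tend to infinity they would be periodic. Their sum over a period would be a non-zero, non-negative additive function on $\Sigma$, which exists only on Euclidean diagrams \cite{HPR}. Uniformity holds because only finitely many dimension vectors are involved.
\end{proof}

\begin{lemma}\label{propagation}
Let $H$ be the representation $\Hom^*(U,X(-))$ of $\ZZ T$.
\begin{enumerate}
\item If $Z$ embeds in $H|\Sigma_{n+1}$ then $\sigma^+Z$ embeds in $H|\Sigma_n$.
\item Given a surjection $H|\Sigma_n\to Z$, there is a surjection $H|\Sigma_{n+1}\to\sigma^-Z$ that agrees with it at level $n+1$.
\end{enumerate}
The same holds for $\Hom^*(X(-),U)$, with arrows and the order of levels reversed.
\end{lemma}

\begin{proof}
The space $(\sigma^+Z)(v,n)$ is the kernel of $\bigoplus Z(w,n+1)\to Z(v,n+2)$, where $w$ runs over the neighbours of $v$ in $\Sigma$. Extend its elements by zero at the other neighbours of $v$. By exactness of \eqref{mesh} they then lie in the image of $H(v,n)$, and any linear lifting gives the embedding in (1). The other statements are dual.
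\end{proof}

\section{Homomorphisms within a wild component}

In this section and the next $\calC$ is a wild component. We first show that the homomorphisms between its objects have no regular part. The argument is modelled on Kerner's proof that $\Hom(R,\tau^{-m}R')=0$ for regular modules over a wild hereditary algebra and large $m$ \cite{Ker}.

Let $\Sigma,\Sigma'$ be finite wild subtrees, let $x$ be a vertex of $\Sigma_m$, and let $y$ be a vertex of $\Sigma'_n$. The space $\Hom^*(X(x),X(y))$ is a value of each of the representations
$$\Hom^*(X(-),X(y))|\Sigma_m^{\rm op}\qquad\text{and}\qquad\Hom^*(X(x),X(-))|\Sigma'_n.$$
Let $I_1$ and $I_2$ be the subspaces cut out by their largest preinjective subrepresentations. Let $R_1$ and $R_2$ be those cut out by their largest subrepresentations without preprojective summands. We allow different assignments of irreducible morphisms in the two variables.

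\begin{proposition}\label{no-regular}
We have $I_1=R_1=I_2=R_2$.
\end{proposition}

\begin{proof}
Since $I_1\subseteq R_1$ and $I_2\subseteq R_2$, it suffices by symmetry to prove $R_1\subseteq I_2$. Suppose that $f\in R_1\setminus I_2$.

The element $f$ has non-zero image in a quotient $Z$ of the second representation that has no preinjective summand. No $(\sigma^-)^iZ$ has a simple injective summand, so in each of them a non-zero element at a source survives along some arrow. By Lemma~\ref{propagation}(2), for each large $N$ there is therefore a path $p$ in $\ZZ\Sigma'$, from $y$ to a vertex $y_N$ of level $N$, with $pf\ne0$.

Let $R$ be the subrepresentation defining $R_1$. Then $pR$ is a non-zero quotient of $R$, so it has no preprojective summand and its dimension is bounded independently of $N$. It is a subrepresentation of $\Hom^*(X(-),X(y_N))|\Sigma_m^{\rm op}$. By the contravariant form of Lemma~\ref{propagation}(1),
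$$(\sigma^+)^{N-m}(pR)\quad\text{embeds in}\quad\Hom^*(X(-),X(y_N))|\Sigma_N^{\rm op}.$$
The dimension on the left tends to infinity by Lemma~\ref{growth}. The dimension on the right takes only finitely many values, because $\tau$ is an equivalence. This is a contradiction.
\end{proof}

\begin{definition}
We write $\Hom^-(X(x),X(y))$ for this common subspace. We put $\Hom^+=\Hom^*/\Hom^-$ and $\mu(X,Y)=\dim\Hom^-(X,Y)$.
\end{definition}

The description as $I_1$ involves no choices in the second variable, and the description as $I_2$ involves none in the first. Thus $\Hom^-(X,Y)$ depends only on the objects $X$ and $Y$. It is a graded subspace, it is preserved by $\tau$, and the definition extends to shifts and direct sums of objects of $\calC$.

\begin{corollary}\label{properties}
Let $U,X,Y,Z$ be objects of $\calC$.
\begin{enumerate}
\item $\Hom^-$ is closed under composition, on either side, with morphisms of any degree between objects of $\calC$.
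\item If $a\in\Hom^*(U,X(x))$ is not in $\Hom^-$, and $x$ lies over a finite wild subtree $\Sigma$, there are paths $p$ of every length in $\ZZ\Sigma$, starting at $x$, for which $pa$ is not in $\Hom^-$.
\item $\dim\Hom^+(X,Y)=\mu(Y,\tau X)$.
\item $\mu(X,\tau^{-i}Y)=0$ for large $i$.
\item The Auslander-Reiten triangle ending at $Z$ gives exact sequences
\begin{gather*}
0\to k^{\epsilon}\to\Hom^-(U,\tau Z)\to\Hom^-(U,E)\to\Hom^-(U,Z)\to0,\\
0\to k^{\epsilon'}\to\Hom^-(Z,U)\to\Hom^-(E,U)\to\Hom^-(\tau Z,U)\to0.
\end{gather*}
Here $\epsilon=1$ if $U\sim Z$, and $\epsilon'=1$ if $U\sim\tau Z$. Otherwise they are 0.
\end{enumerate}
\end{corollary}

\begin{proof}
Composition on one side is a morphism of representations in the other variable, and so preserves the preinjective part. This gives (1).

By Proposition~\ref{no-regular}, on each $\Sigma_n$ the representation $\Hom^-(U,-)$ is preinjective and $\Hom^+(U,-)$ is preprojective. Hence the former is surjective at each sink and the latter is injective at each source. This gives (2). Taking $\Sigma$ to contain a whole mesh and using \eqref{mesh} gives the first sequence in (5), and the second is dual. Part (3) holds because $D$ interchanges preprojective and preinjective representations.

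For (4), suppose $\Hom^-(X,-)|\Sigma_N\ne0$. By Lemma~\ref{propagation}(1), $\Hom^*(X,-)|\Sigma_0$ contains $(\sigma^+)^NI$ for some indecomposable preinjective $I$. There are only finitely many indecomposable preinjectives of bounded dimension, and each is killed by a power of $\sigma^-$. This bounds $N$.
\end{proof}

\begin{definition}
For vertices $v,w$ of $T$, let $d(v,w)$ be the largest $d$ for which $\mu(X(v,n),X(w,n+d))\ne0$. It does not depend on $n$.
\end{definition}

Such $d$ are bounded above by (4). By (5) we have $\mu(U,\tau U)\ne0$, so $d(v,v)\ge-2$. Also by (5), if $\Hom^-$ is non-zero on a summand of the middle term of a mesh, it is non-zero on one of the end terms. It follows that $d(v,w)$ is always defined, and that
\begin{equation}\label{lipschitz}
|d(v,w)-d(v',w')|\le\dist(v,v')+\dist(w,w').
\end{equation}

\begin{lemma}\label{acyclic}
If $L>0$ and $L\ge\dist(v,w)$, then $X(v,n)\not\sim X(w,n+L)$.
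\end{lemma}

\begin{proof}
There is a path in $\ZZ T$ from $(v,n)$ to $(w,n+L)$. Suppose both ends represent shifts of $U$. Repeating the path, up to shift, we obtain an infinite path through vertices $(v_i,n+iL)$ that all represent shifts of $U$. Since $\mu(U,\tau U)\ne0$,
$$iL-2\le d(v,v_i)\le d(v,v)+\dist(v,v_i).$$
Thus the underlying walk in $T$ backtracks only finitely often, and it has a tail $z_0,z_1,\ldots$ without backtracking.

The composites $f_i$ of the first $i$ arrows of this tail are non-zero, by the usual argument for sectional paths \cite{BS}. Namely, $f_i$ does not factor through the sum of the arrows arriving at $z_i$ from neighbours other than $z_{i-1}$. For if it did, exactness of the mesh would make $f_{i-1}$ factor through the arrow arriving at $z_{i-1}$ from $z_i$. This is false for $f_0=1$, and false by induction otherwise. We have found arbitrarily long non-zero products in the radical of the finite dimensional algebra $\End^*(U)$, a contradiction.
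\end{proof}

\section{Irreducible morphisms away from the rays}

We now show that $d(v,w)$ can be large only along a ray. The triangulated structure enters through the following inequality.

\begin{lemma}\label{crossing}
Let $A,B'$ be objects of $\calC$ and let $h:A\to B$ and $h':A'\to B'$ be irreducible morphisms. Assume that no indecomposable summand of $A'$ is a shift of a summand of $B$. Suppose that $0\ne g\in\Hom^-(B',A)$ is homogeneous, with $hg=0$ and $gh'=0$. Then for all $U$ in $\calC$
$$\mu(U,A')-\mu(U,B')\le\mu(U,A)-\mu(U,B),$$
and the inequality is strict when $U=B'$.
\end{lemma}

\begin{proof}
After shifting $h$ we have a triangle $B'\xrightarrow{g}A\xrightarrow{i}V\xrightarrow{q}B'[1]$. Here $h$ factors through $i$, and $h'[1]$ factors through $q$. As $g\ne0$, the map $i$ is not split mono and $q$ is not split epi. By irreducibility $B$ and $A'[1]$ are both summands of $V$, and by hypothesis so is $W=B\oplus A'[1]$.

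The map $q$ sends $\Hom^-(U,W)$ to $\Hom^-(U,B')$. An element $\xi$ of the kernel has the form $ia$ with $a\in\Hom^*(U,A)$, and we claim that $a\in\Hom^-(U,A)$. Represent $A$ by a vertex over a finite wild subtree $\Sigma$. By Corollary~\ref{properties}(4), every sufficiently long path $p$ in $\ZZ\Sigma$ from this vertex has $pg=0$. So $p=p'i$, and $pa=p'\xi$ lies in $\Hom^-$. The claim follows from Corollary~\ref{properties}(2). Therefore
$$\mu(U,W)\le\mu(U,B')+\dim i\Hom^-(U,A)\le\mu(U,B')+\mu(U,A).$$
When $U=B'$ the last inequality is strict, since $ig=0$.
\end{proof}

We call a pair $(v,w)$ \textit{late} if $d(v,w)\ge\dist(v,w)-2$ and $d(v,w)\ge-1$.

\begin{lemma}\label{successor}
Let $(v,w)$ be late and put $d=d(v,w)$. There are neighbours $v'$ of $v$ and $w'$ of $w$, and a non-zero homogeneous $g\in\Hom^-(X(v,n),X(w,n+d))$, with the following properties.
\begin{enumerate}
\item $d(v',w')=d+2$, so that $(v',w')$ is late.
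\item The only arrow into $(v,n)$ that does not annihilate $g$ is the one from $v'$. The only arrow out of $(w,n+d)$ that does not annihilate $g$ is the one to $w'$.
\end{enumerate}
\end{lemma}

We call such a pair $(v',w')$ a \textit{successor} of $(v,w)$.

\begin{proof}
Write $Y=X(v,n)$ and $X=X(w,n+d)$. Let $E\to Y$ be the sink map and $X\to F$ the source map. They give a commutative square
$$\begin{matrix}
\Hom^-(Y,X)&\longrightarrow&\Hom^-(Y,F)\\
\big\downarrow&&\big\downarrow\\
\Hom^-(E,X)&\longrightarrow&\Hom^-(E,F).
\end{matrix}$$
Apply Corollary~\ref{properties}(5) to each of the four maps. The kernels vanish by Lemma~\ref{acyclic}, because the pair is late. The cokernels vanish by the definition of $d$ and \eqref{lipschitz}. So all four maps are isomorphisms. Now $\Hom^-(E,F)$ is the direct sum of the spaces $\Hom^-(X(v',n-1),X(w',n+d+1))$. Choose $g$ to correspond to a non-zero homogeneous element of just one of them.
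\end{proof}

\begin{lemma}\label{forbidden}
Let $(v',w')$ be a successor of a late pair $(v,w)$. Neither of the following can happen.
\begin{enumerate}
\item $v\ne w$, and neither $v'$ nor $w'$ lies on the geodesic joining $v$ to $w$.
\item $v=w$, $v'=w'$, and $v$ has degree at least 3.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a set $S$ of neighbours of $v$ not containing $v'$, and a set $S'$ of neighbours of $w$ not containing $w'$. In case (1) each consists of the neighbour on the geodesic. In case (2) we take $S=S'$ to consist of two neighbours other than $v'$. For $U$ in $\calC$ write $u(a,m)=\mu(U,X(a,m))$, and put
$$F_U(m)=\sum_{a\in S}u(a,m-1)-u(v,m),\qquad G_U(m)=u(w,m)-\sum_{b\in S'}u(b,m+1).$$
Let $d=d(v,w)$ and $Y=X(v,n)$. We apply Lemma~\ref{crossing} to the morphism $g$ of Lemma~\ref{successor} and to its translates. The hypothesis on summands holds by Lemma~\ref{acyclic}. We obtain
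\begin{equation}\label{FG}
F_U(m)\le G_U(m+d),\qquad F_Y(n)<G_Y(n+d).
\end{equation}

We claim that in both cases there is $e\ge0$ with
\begin{equation}\label{GF}
G_U(m+d-e)\le F_U(m).
\end{equation}
By Corollary~\ref{properties}(5), $u(b,m-1)+u(b,m+1)$ is at least the sum of $u(a,m)$ over the neighbours $a$ of $b$. For consecutive vertices $a,b,c$ of a geodesic this gives
$$u(a,m)-u(b,m+1)\le u(b,m-1)-u(c,m).$$
In case (1) we apply this along the geodesic from $w$ to $v$, and get \eqref{GF} with $e=d+2-\dist(v,w)$. In case (2) we add the inequalities $u(a,m-1)+u(a,m+1)\ge u(v,m)$ for the two $a\in S$. This gives \eqref{GF} with $e=d$, which is even and hence non-negative.

If $e=0$, then \eqref{FG} and \eqref{GF} give $G_Y(n+d)<G_Y(n+d)$. If $e>0$ they give $G_Y(m)\le G_Y(m+e)$ for all $m$. Since $G_Y(m)=0$ for large $m$, it follows that $G_Y\le0$. But in the proof of Lemma~\ref{successor} we saw that $\mu(Y,X(w,n+d))$ is the sum of $\mu(Y,X(b,n+d+1))$ over all neighbours $b$ of $w$. The term with $b=w'$ is non-zero and $w'\notin S'$, so $G_Y(n+d)>0$. This is again a contradiction.
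\end{proof}

\begin{theorem}\label{one-way}
Let $X\to Y$ be an irreducible morphism between indecomposable objects of a wild component. If $\Hom^*(Y,X)\ne0$, then every edge of $T$ representing it lies on a ray.
\end{theorem}

\begin{proof}
Start from any late pair $(v_0,w_0)$ and take successors repeatedly. We obtain walks $(v_i)$ and $(w_i)$ with $d(v_i,w_i)=d(v_0,w_0)+2i$. Neither walk backtracks, by \eqref{lipschitz}. If they went to different ends of $T$ we would be in case (1) of Lemma~\ref{forbidden} for large $i$. Thus they go to the same end. In particular, a successor of a late pair $(z,z)$ has the form $(z',z')$. By case (2) of the lemma,
\begin{equation}\label{degree-two}
d(z,z)\ge0\quad\text{implies that $z$ has degree at most 2}.
\end{equation}

Now let $X=X(v,n)$ and $Y=X(w,n+1)$ with $v,w$ adjacent. If $\Hom^-(Y,X)\ne0$ then $d(w,v)\ge-1$. If $\Hom^+(Y,X)\ne0$ then $\mu(X,\tau Y)\ne0$, so $d(v,w)\ge-1$. Hence one of $(v,w)$ and $(w,v)$ is late, and we start from it.

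The two walks begin at adjacent vertices and go to the same end. So there is a geodesic $z_0,z_1,\ldots$ with $\{v_i,w_i\}=\{z_i,z_{i+1}\}$ for all $i$. By \eqref{lipschitz} we have $d(z_i,z_i)\ge d(v_i,w_i)-1\ge2i-2$. By \eqref{degree-two} all of $z_1,z_2,\ldots$ have degree 2, and the edge $\{z_0,z_1\}$ lies on a ray.
\end{proof}

\begin{corollary}\label{exceptional}
Let $X=X(v,n)$ lie in a wild component. If no edge at $v$ lies on a ray, then $X$ is exceptional: $\End^*(X)=k$.
\end{corollary}

\begin{proof}
Take $U=Z=X$ in \eqref{mesh}. The middle term is zero by Theorem~\ref{one-way}, and the cokernel on the right has dimension 1.
\end{proof}

\section{Splitting the category along an irreducible morphism}
\label{splitting-section}

We refer to \cite{Kel} for differential graded (dg) algebras and their derived categories.

\begin{definition}
Let $\Gamma$ be a dg algebra and let $X,Y$ be summands of finitely generated semifree dg modules. Put $Y^\vee=\Hom_\Gamma(Y,\Gamma)$. The algebra obtained by \textit{freely adjoining a morphism $X\to Y$} is the tensor algebra
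$$\Gamma\langle t\rangle=T_\Gamma(Y^\vee\otimes_kX).$$
We write $t:X\otimes_\Gamma\Gamma\langle t\rangle\to Y\otimes_\Gamma\Gamma\langle t\rangle$ for the morphism that sends $x\in X$ to $1_Y\otimes x\in Y\otimes_\Gamma Y^\vee\otimes_kX$.

A morphism $h$ of $\per\Lambda$ is \textit{free} if there are such data, with $\Gamma$ having finite dimensional total homology, and an equivalence $\per\Lambda\simeq\per\Gamma\langle t\rangle$, given by a dg bimodule, that takes $h$ to $t$ up to isomorphism.
\end{definition}

When $\Gamma$ is given by a quiver with relations and $X,Y$ are indecomposable projective modules, $\Gamma\langle t\rangle$ has one new arrow and no new relations.

\begin{theorem}\label{free}
An irreducible morphism $h:X\to Y$ between indecomposable perfect complexes is free if and only if $\Hom^*(Y,X)=0$.
\end{theorem}

\begin{proof}
For $r\ge1$, the $r$th tensor power of $Y^\vee\otimes_kX$ is
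\begin{equation}\label{powers}
Y^\vee\otimes_k\RHom(Y,X)^{\otimes(r-1)}\otimes_kX.
\end{equation}
So if freely adjoining a morphism between non-zero objects gives an algebra with finite dimensional homology, there is no morphism in the reverse direction, either before or after adjoining it. This proves necessity.

Now assume $\Hom^*(Y,X)=0$. Put $N=Y^\vee\otimes_kX$ and $\Lambda'=T_\Lambda(N)$. By \eqref{powers}, $\Lambda'$ is quasi-isomorphic to its quotient $\Lambda\oplus N$, in which $N^2=0$. We will construct a functor to $\per\Lambda'$ that sends $h$ to $h+t$, and then set $h$ equal to zero.

\textit{Step 1: functors $\per\Lambda\to\per\Lambda'$.} Let $\varepsilon:P\to\Lambda$ be a projective bimodule resolution, and $\delta:P\to N[1]$ a chain map of bimodules. Let $0\to N\to Q\to P\to0$ be the corresponding extension. Make $Q$ into a dg $\Lambda$-$\Lambda'$-bimodule by letting $N$ act through $Q\to P\xrightarrow{\varepsilon}\Lambda$, with values in $N\subseteq Q$. Put $\Phi=-\otimes_\Lambda Q$.

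Like any module over a tensor algebra, $Q$ is the cone of a morphism
$$Q\otimes^L_\Lambda N\otimes^L_\Lambda\Lambda'\to Q\otimes^L_\Lambda\Lambda'.$$
As $Q$ is perfect over $\Lambda$, it is therefore perfect over $\Lambda'$. Also $Q\otimes^L_{\Lambda'}\Lambda$ is the cone of the action $Q\otimes_\Lambda N\to Q$, and this action is a quasi-isomorphism onto $N$. Hence
\begin{equation}\label{section}
Q\otimes^L_{\Lambda'}\Lambda\simeq\Lambda\quad\text{as bimodules.}
\end{equation}

For each perfect $W$ there is a natural triangle of complexes of $\Lambda$-modules
$$W\otimes_\Lambda N\to\Phi W\to W\xrightarrow{\delta_W}W\otimes_\Lambda N[1],$$
and $W\otimes_\Lambda N=\RHom(Y,W)\otimes_kX$. For $W=X$ the first term is zero. For $W=Y$ the triangle has a unique splitting $s:Y\to\Phi Y$, because $\Hom^*(Y,X)=0$. By adjunction we get isomorphisms $X\otimes_\Lambda\Lambda'\cong\Phi X$ and $Y\otimes_\Lambda\Lambda'\cong\Phi Y$. With these identifications $\Phi(h)$ is an element
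$$h+c(\delta)\in\Hom(X,Y)\oplus\bigl(\End^*(Y)\otimes\End^*(X)\bigr)^0,$$
and $t$ is the element $1\otimes1$ of the second summand.

\textit{Step 2: we can choose $\delta$ so that $\Phi(h)=h+t$.} The second summand is free of rank one over the local ring $(\End^*(Y)^{\rm op}\otimes\End^*(X))^0$. This ring acts on $N$ by bimodule endomorphisms, and $c$ is linear for the action. So it is enough to find $\delta$ for which $c(\delta)$ is non-zero modulo the radical.

Since $h$ is irreducible, there is an Auslander-Reiten triangle
$$\tau Y\xrightarrow{\binom{a}{*}}X\oplus X''\xrightarrow{(h,\,*)}Y\xrightarrow{\omega}\nu Y.$$
Complete $a$ to a triangle $\tau Y\xrightarrow{a}X\xrightarrow{i}C\to\nu Y$. Projection to $X$ extends to a morphism of triangles, giving a lift $\tilde\omega:Y\to C$ of $\omega$ with $\tilde\omega h=i$. It is the only lift of $\omega$, as $\Hom(Y,X)=0$.

We have $N\cong\Hom_k(\nu Y,X)$. Let ${\rm ev}:\nu Y\otimes_\Lambda N\to X$ be evaluation. By adjunction we can choose $\delta$ so that ${\rm ev}[1]\circ\delta_{\nu Y}$ is the connecting morphism of the triangle $X\to C\to\nu Y$. Then there is $\rho:\Phi(\nu Y)\to C$ lying over $\nu Y$ and restricting to $i\circ{\rm ev}$. Uniqueness of the lift gives $\rho\Phi(\omega)s=\tilde\omega$.

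Let $\lambda$ be the functional on $\End^*(Y)$ that is Serre dual to $\omega$. It vanishes on the radical, and ${\rm ev}\circ(\omega\otimes N)=\lambda\otimes1_X$. Since $\omega h=0$,
$$0=\rho\Phi(\omega)\Phi(h)=\tilde\omega h+i\circ(\lambda\otimes1)c(\delta)=i\circ\bigl(1_X+(\lambda\otimes1)c(\delta)\bigr).$$
Composition with $i$ is injective on $\End(X)$, because $\Hom(X,\tau Y)\cong D\Hom(Y,X[1])=0$. Thus $(\lambda\otimes1)c(\delta)=-1_X$, and $c(\delta)$ is not in the radical. From now on $\Phi(h)=h+t$.

\textit{Step 3: the algebra $\Gamma$.} Let $\Gamma=T_\Lambda(N[1])$, with differential twisted by the map $N\to\Lambda$, $\phi\otimes x\mapsto\phi(hx)$. Write $q=-\otimes_\Lambda\Gamma$. By \eqref{powers} we have $\Gamma/\Lambda\simeq N[1]$. So $\Gamma$ has finite dimensional homology, and there are natural triangles
\begin{equation}\label{first-fibre}
\RHom(Y,W')\otimes\RHom(W,X)\to\RHom(W,W')\to\RHom(qW,qW')
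\end{equation}
in which the first map is $\beta\otimes\alpha\mapsto\beta h\alpha$. In particular $q(h)=0$, and $q$ is bijective on $\Hom^*(Y,-)$ and on $\Hom^*(-,X)$. Thus $\Hom^*(qY,qX)=0$.

Let $\Gamma'=\Gamma\langle t\rangle$ be obtained by freely adjoining a morphism $qX\to qY$. Write this morphism as $t:X'\to Y'$, and put $p=-\otimes^L_{\Gamma'}\Gamma$. By \eqref{powers} again, the kernel of $\Gamma'\to\Gamma$ is quasi-isomorphic to the bimodule $Y'^\vee\otimes_kX'$. For perfect $\Gamma'$-modules this gives natural triangles
\begin{equation}\label{second-fibre}
\RHom(Y',V')\otimes\RHom(V,X')\to\RHom(V,V')\to\RHom(pV,pV'),
\end{equation}
with first map $\beta\otimes\alpha\mapsto\beta t\alpha$. So $p$ is bijective on $\Hom^*(Y',-)$ and $\Hom^*(-,X')$. When $(V,V')=(X',Y')$ the second map is split, so the first is injective on homology.

\textit{Step 4: the equivalence.} Let $\Psi$ be $\Phi$ followed by derived induction along $\Lambda'\to\Gamma'$. We realize it as the tensor product with a cofibrant bimodule. We have $\Psi X\cong X'$, $\Psi Y\cong Y'$ and $\Psi(h)=t$. By \eqref{section} we also have $p\Psi\cong q$, through a quasi-isomorphism of bimodules. Hence $\Psi$ is bijective on $\Hom^*(Y,-)$ and $\Hom^*(-,X)$.

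The functor $\Psi$ gives a natural morphism from \eqref{first-fibre} to \eqref{second-fibre}, with $V=\Psi W$ and $V'=\Psi W'$, that is an isomorphism on third terms. Take $(W,W')=(X,Y)$. On first terms, $1\otimes1$ is sent to a class whose image in $\Hom(X',Y')$ is $t$. By the injectivity noted above, this class is $1\otimes1$. By naturality the map on the homology of first terms is therefore $\beta\otimes\alpha\mapsto\Psi\beta\otimes\Psi\alpha$ for all $W,W'$. This is bijective, so $\Psi$ is fully faithful.

Finally, let $V$ be any dg $\Gamma'$-module with $\RHom(\Psi\Lambda,V)=0$. Then $\RHom(Y',V)=0$, so $V\to V\otimes^L_{\Gamma'}\Gamma=pV$ is a quasi-isomorphism. Hence
$$0=\RHom_{\Gamma'}(\Psi\Lambda,pV)\simeq\RHom_\Gamma(p\Psi\Lambda,pV)\simeq pV\simeq V.$$
Thus $\Psi\Lambda$ is a compact generator. As idempotents split in $\per\Lambda$, the functor $\Psi$ is an equivalence onto $\per\Gamma'$.
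\end{proof}

We can now put the two halves together.

\begin{theorem}\label{main}
Let $\Lambda$ be a finite dimensional Gorenstein algebra over an algebraically closed field, and let $\calC$ be a component of the Auslander-Reiten quiver of $\per\Lambda$. Suppose that the tree of $\calC$ is not Dynkin, Euclidean, $A_\infty$, $A_\infty^\infty$ or $D_\infty$. Then every irreducible morphism between objects of $\calC$ whose edge does not lie on a ray is free. Moreover $\calC$ always contains a free irreducible morphism, so that $\per\Lambda\simeq\per\Gamma\langle t\rangle$.
\end{theorem}

\begin{proof}
The excluded trees are exactly those that are not wild. So the first statement follows from Theorems~\ref{one-way} and \ref{free}.

For the second, choose a vertex $v$ of degree at least 3, and suppose that none of the morphisms at $v$ is free. As in the proof of Theorem~\ref{one-way}, each neighbour $a$ of $v$ then has $d(a,v)\ge-1$ or $d(v,a)\ge-1$. By Serre duality this covers both orientations of the edge. The ray produced in that proof must start at $a$, so $d(a,a)\ge0$. We also have $d(v,v)=-2$ by \eqref{degree-two}.

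Consider the square in the proof of Lemma~\ref{successor} for the pair $(v,v)$, so that $Y=X(v,n)$, $X=\tau Y$ and $E=F$. All four maps are still surjective. Choose a homogeneous $g\in\Hom^-(Y,\tau Y)$ whose image in $\Hom^-(E,E)$ is non-zero and lies in the $(a,a)$ block. Let $b\ne a$ be a neighbour of $v$. The component $g_b:Y\to X(b,n-1)$ of $g$ is annihilated by $E\to Y$, and $X(b,n-1)\not\sim\tau Y$ by Lemma~\ref{acyclic}. Hence $g_b=0$. In the same way $g$ is annihilated by the arrow $X(b,n-1)\to Y$.

Thus Lemma~\ref{crossing} applies to $h':X(b,n-1)\to Y$ and $h:\tau Y\to X(c,n-1)$, for any neighbours $b,c$ other than $a$, provided that $X(b,n-1)\not\sim X(c,n-1)$.

This proviso holds whenever $b\ne c$. Indeed, if $X(b,n-1)\sim X(c,n-1)$ then $d(b,c)=d(b,b)\ge0$, so $(b,c)$ is late. Its successor $(b',c')$ has $d(b',c')\ge2$, so neither $b'$ nor $c'$ is $v$, by \eqref{lipschitz}. This contradicts Lemma~\ref{forbidden}(1).

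Now let $a,b,c$ be three distinct neighbours of $v$ and take $U=Y$. In the notation of Lemma~\ref{forbidden}, the strict inequality of Lemma~\ref{crossing} is available, but it is more useful to apply the lemma with larger sets. Put
$$\theta_b(m)=u(v,m)-u(b,m+1),\qquad\eta_b(m)=u(b,m-1)-u(v,m).$$
These inequalities compare $\eta_b(m)$ only with $\theta_c(m-2)$, and do not by themselves give a contradiction. We therefore use the morphisms in the $(a,a)$ block one step further along the ray.

Let $a'$ be the other neighbour of $a$. Lemma~\ref{successor} applies to the late pair $(a,a)$, for which $d(a,a)=0$ and the successor is $(a',a')$. The resulting morphism is annihilated by the arrows from $v$ and to $v$. By Lemmas~\ref{crossing} and \ref{acyclic}, for all $U$ and $m$,
$$u(v,m-2)-u(a,m-1)\le u(a,m-1)-u(v,m),$$
and this is strict for $U=X(a,m-1)$. So $2u(a,m-1)\ge u(v,m-2)+u(v,m)$ for every neighbour $a$ of $v$. Add these inequalities for two neighbours $a$ and $b$, with $U=X(a,m-1)$. We obtain
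$$u(a,m-1)+u(b,m-1)>u(v,m-2)+u(v,m),$$
contrary to Corollary~\ref{properties}(5).
\end{proof}

The free morphism either joins two separate parts of $\per\Gamma$, or it can be rescaled by an outer derivation.

\begin{corollary}\label{alternative}
If $\per\Lambda$ has a wild component, then either $\HH^1(\Lambda)\ne0$, or $\per\Lambda$ is generated by two non-zero thick subcategories with no morphisms from the second to the first.
\end{corollary}

\begin{proof}
Use the notation of the proof of Theorem~\ref{free}. The standard bimodule resolution of the tensor algebra $\Gamma'$ gives an exact sequence
$$\HH^0(\Gamma,\Gamma')\to\Hom(X',Y')\to\HH^1(\Gamma')\cong\HH^1(\Lambda).$$
It is graded by powers of $t$, and the first map is the commutator with $t$. If $\HH^1(\Lambda)=0$ there is thus $z\in\HH^0(\Gamma)$ with $z_{qY}\otimes1-1\otimes z_{qX}=1\otimes1$. So $z$ has different eigenvalues on the indecomposable objects $qX$ and $qY$. Separating eigenvalues, we may write $\per\Gamma=\mathcal X\times\mathcal Y$ with $qX\in\mathcal X$ and $qY\in\mathcal Y$. The objects induced from $\mathcal X$ and $\mathcal Y$ generate $\per\Gamma'$. For $V\in\mathcal Y$ and $V'\in\mathcal X$, the morphisms between the induced objects are
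$$\Hom^*(V,V')\oplus\bigl(\Hom^*(qY,V')\otimes\Hom^*(V,qX)\bigr)=0.\qedhere$$
\end{proof}

\section{An application: wild trees with rays}

Theorem~\ref{one-way} can also be used to compute components, since a single backward morphism forces a whole infinite ray. The algebras we use are close to those of Geiss, Leclerc and Schr\"oer \cite{GLS}. With one vertex and one loop we would get $k[x]/(x^2)$, whose component $\ZZ A_\infty$ is described in \cite{Web2}.

\begin{theorem}\label{realization}
Let $T$ be a wild tree consisting of a finite tree with finitely many infinite rays attached. Then $T$ is the tree of a component of $\per\Lambda$ for some Gorenstein algebra $\Lambda$, and each ray carries an irreducible morphism that is not free. It is also the tree of a stable Auslander-Reiten component of a symmetric algebra.
\end{theorem}

\begin{proof}
Truncate the rays to obtain a finite wild tree $\Sigma$, in which the truncated rays end at a set $L$ of distinct leaves. Orient $\Sigma$ in any way and add a loop $x_v$ at each $v\in L$. Let $\Lambda$ be the path algebra modulo the relations $x_v^2=0$.

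We have $\Lambda=T_S(M)$, where $S=\prod_ve_v\Lambda e_v$ is self-injective and $M$ is a projective $S$-bimodule. The standard resolution over a tensor algebra shows that $\Lambda$-modules that are projective over $S$ have projective dimension at most 1. This applies to $D\Lambda$ on both sides. So $\Lambda$ is Gorenstein, of injective dimension at most 1.

Let $P_v$ and $I_v$ be the indecomposable projective and injective modules at $v$. The middle term $E_v$ of the Auslander-Reiten triangle ending at $P_v$ is the complex $P_v\to I_v$, in cohomological degrees 0 and 1, whose differential has simple image. Its homology modules are
$$\Rad P_v=\bigoplus_wP_w\oplus x_v\Lambda\qquad\text{and}\qquad I_v/\Soc I_v=\bigoplus_{w'}I_{w'}\oplus D(\Lambda x_v).$$
Here $w$ and $w'$ together run over the neighbours of $v$ in $\Sigma$, and we read $x_v=0$ if $v\notin L$. The complex is determined by a class in $\Ext^2(I_v/\Soc I_v,\Rad P_v)$, and the components of this class involving $P_w$ or $I_{w'}$ vanish. Hence
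$$E_v\cong\bigoplus_wP_w\oplus\bigoplus_{w'}\tau P_{w'}\oplus Y_v,$$
where $Y_v=0$ if $v\notin L$.

If $v\in L$ then $Y_v$ has the two indecomposable homology modules $x_v\Lambda$ and $D(\Lambda x_v)$. The first is its own syzygy, so it is not a summand of a perfect complex. Therefore $Y_v$ is indecomposable.

We have shown that the tree of the component of the $P_v$ contains $\Sigma$, and that the only other edges meeting $\Sigma$ are one at each $v\in L$. In particular the component is wild. For $v\in L$ we have $\Hom(P_v,Y_v)=x_v\Lambda e_v\ne0$. So the irreducible morphism $Y_v\to P_v$ is not free, and by Theorem~\ref{one-way} its edge lies on a ray. The side containing $\Sigma$ is not a path, so the other side is. Thus the tree is $T$.

Happel's embedding into the stable category of the repetitive algebra $\widehat\Lambda$ preserves Auslander-Reiten triangles \cite[Section 5]{HKR}. The push-down functor from $\widehat\Lambda$ to the symmetric algebra $\Lambda\ltimes D\Lambda$ preserves indecomposable modules and Auslander-Reiten sequences \cite[Section 3]{Gab}. The image of our component is therefore a stable component with the same tree.
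\end{proof}

\end{document}
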